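# Hook Obstructions for Matrix Multiplication via an Alternating Form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the lower bound $\underline R(M_m)\ge\frac32m^2+\frac m2-2$ for the border rank of $m\times m$ matrix multiplication, $m\geq 2$. It contains the bounds stated by Bürgisser and Ikenmeyer in the framework of geometric complexity theory (GCT). The key observation is that their highest weight vector of hook type is the Pfaffian of an alternating form, whose kernel at matrix multiplication is the centralizer of a single matrix. This gives explicit occurrence obstructions for $\underline R(M_m)\ge\frac32m^2-\frac m2$, and a substitution step supplies the rest. The same computation shows that the slightly larger hooks used by Bürgisser and Ikenmeyer are not obstructions.

## 1. Introduction

Border rank lower bounds separate one orbit closure from another. GCT aims to certify such a separation by an *occurrence obstruction*, an irreducible representation that appears in the first coordinate ring but not in the second. Bürgisser and Ikenmeyer [2, Theorem 4.5] state that

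$$\underline R(M_m)\ge\tfrac32m^2-\tfrac12\quad(m\text{ odd}),\qquad \underline R(M_m)\ge\tfrac32m^2-2\quad(m\text{ even}),\tag{1.1}$$

and propose triples of hook partitions as obstructions. The hard part of their argument is that a certain highest weight vector does not vanish on the orbit of $M_m$ [2, Lemma 4.4]. For odd $m$ they classify the labelings that contribute to one monomial and compare their signs. They omit the case of even $m$.

We replace this analysis by linear algebra. We attach to a tensor an alternating form and show that the highest weight vector is its Pfaffian (Theorem 3.2). For $M_m$, the kernel of the form is found by solving three linear matrix equations (Lemma 3.3). From this we obtain occurrence obstructions (Theorem 3.4) and the inequalities (1.1) in full (Theorem 3.6), with no distinction of parity.

The computation also shows that **Lemma 4.4 of [2] is false**: its polynomial vanishes on the whole orbit of $M_m$. We locate the sign error in Section 3.4. We know of no earlier correction, and of no other proof that occurrence obstructions reach $(\frac32-o(1))m^2$.

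Our results fall short in two respects.

- Occurrence obstructions alone give us only $\frac32m^2-\frac m2$. This covers (1.1) for $m=2,4$. For the other $m\ge3$, we prove that the hook triples considered here cannot reach (1.1), and we do not know whether another type can.
- If only the inequality is wanted, Strassen's commutator proof of $\underline R(M_m)\ge\frac32m^2$ [10] is at least as short as ours. It produces a separating polynomial, but not an occurrence obstruction. What we simplify is the proof by obstructions.

Stronger numerical bounds are due to Lickteig [8], Landsberg and Ottaviani [7], and Landsberg and Michałek [6].

Several ideas are borrowed. The hook types, and the transposition argument that bounds their multiplicity, come from [2]. The closest relative of our form is Ottaviani's block matrix for Strassen's equations [9]. That matrix uses three slices of the tensor in one direction, while ours uses one slice in each direction. The step from Theorem 3.4 to Theorem 3.6 is a variant of border substitution [1, 5].

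## 2. Orbit Closures and Obstructions

### 2.1 Border Rank

We regard tensors as complex trilinear forms. A tensor of rank one is a product $a\otimes b\otimes c$ of nonzero linear forms. The *border rank* $\underline R(w)$ is the least $r$ such that $w$ is a limit of sums of $r$ such products. Matrix multiplication is the form
$$M_m(x,y,z)=\operatorname{tr}(xyz),\qquad x,y,z\in\mathbb C^{m\times m}.$$

Let $V$ be the space of trilinear forms on $\mathbb C^n$, and let $G=\mathrm{GL}_n^3$. Put $(w\circ g)(x,y,z)=w(g_1x,g_2y,g_3z)$, and write $Gw$ for the orbit of $w$. For $n\ge m^2$ we view $M_m$ in $V$ by means of a linear surjection $\mathbb C^n\to\mathbb C^{m\times m}$.

The tensors of border rank at most $r$ form a $G$-stable variety $\sigma_r\subseteq V$. For $r=n$, it is the orbit closure of the unit tensor.

### 2.2 Highest Weight Vectors

The group $G$ acts on $\mathbb C[V]$ by $(gf)(w)=f(w\circ g)$. A *highest weight vector* (HWV) is a weight vector for the diagonal matrices that is fixed by the upper unitriangular ones. In degree $d$ its weight, or *type*, is a triple $\lambda$ of partitions of $d$. (The dual convention is used in [2], where this weight is written $\lambda^*$.)

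By complete reducibility, $\lambda$ occurs in the coordinate ring of a $G$-stable subvariety of $V$ iff some HWV of type $\lambda$ is nonzero on that subvariety. So $\lambda$ is an *occurrence obstruction against* $\underline R(w)\le r$ iff

- every HWV of type $\lambda$ vanishes on $\sigma_r$, and
- some HWV of type $\lambda$ does not vanish on $Gw$.

We use one standard consequence of Schur–Weyl duality [4]. Let $\mu$ be a partition of $d$ with column lengths $c_1,c_2,\ldots\le n$. Then the HWVs of weight $\mu$ in $(\mathbb C^n)^{\otimes d}$ are spanned by the tensors obtained from $\bigotimes_j(e_1\wedge\dots\wedge e_{c_j})$ by permuting the $d$ positions.

## 3. Main Results

### 3.1 An Alternating Form

A trilinear form $w$ on a space $U$ defines an alternating 3-form on $U\oplus U\oplus U$:
$$\hat w(\xi_1,\xi_2,\xi_3)=\sum_{\pi\in S_3}\operatorname{sgn}(\pi)\,w(x_{\pi(1)},y_{\pi(2)},z_{\pi(3)}),\qquad \xi_i=(x_i,y_i,z_i).$$
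For $\xi=(x,y,z)$, we define the alternating bilinear form
$$\omega_\xi(w):=\hat w(\xi,\cdot\,,\cdot\,).$$
It is linear in $w$ and in $\xi$, and its kernel contains $\xi$. Moreover, $\omega_\xi(w\circ g)$ is the pullback of $\omega_{g\xi}(w)$ along $g$.

**Proposition 3.1.** *For all $\xi$ we have $\operatorname{rk}\omega_\xi(w)\le2\,\underline R(w)$.*

*Proof.* If $w=a\otimes b\otimes c$, then $\hat w=a\wedge b\wedge c$ and
$$\omega_\xi(w)=a(x)\,b\wedge c+b(y)\,c\wedge a+c(z)\,a\wedge b.\tag{3.1}$$
The rank of this form is even and at most $3$, hence at most $2$. Matrix rank is subadditive and cannot increase in a limit. ∎

### 3.2 Hooks Encoding Pfaffians

Let $\ell=(\ell_1,\ell_2,\ell_3)$ satisfy
$$\ell_1+\ell_2+\ell_3=2d+1,\qquad 1\le\ell_k\le\min(d,n).\tag{3.2}$$
Let $\lambda(\ell)$ be the triple of hook partitions of $d$ with $\ell_1,\ell_2,\ell_3$ rows. The types in [2] are those with $\ell_1=\ell_2=\ell_3=2\kappa+1$ and $d=3\kappa+1$.

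Write $\mathbb C^{\ell_k}$ for the span of $e_1,\dots,e_{\ell_k}$, and put
$$F_\ell=\mathbb C^{\ell_1}\oplus\mathbb C^{\ell_2}\oplus\mathbb C^{\ell_3},\qquad\varepsilon=(e_1,e_1,e_1)\in F_\ell.$$
The form $\omega_\varepsilon(w)$ induces an alternating form on the $2d$-dimensional space $F_\ell/\mathbb C\varepsilon$. Let $f_\ell(w)$ be its Pfaffian in a fixed basis. Then $f_\ell(w)\neq0$ iff the induced form is nondegenerate.

**Theorem 3.2.** *The space of HWVs of type $\lambda(\ell)$ in $\mathbb C[V]$ is spanned by $f_\ell$.*

We prove this in Section 4.

### 3.3 Lower Bounds for Matrix Multiplication

From now on let $m\ge2$ and $D=\frac12(3m^2-m)$. The two lemmas of this subsection are proved in Section 5.

**Lemma 3.3.** *Let $\xi=(x,y,z)$ with $x$ invertible. Then*
$$\ker\omega_\xi(M_m)=\{(Cx,\;x^{-1}Cxy,\;zC)\mid C\text{ commutes with }xyz\}.$$
*If in addition $xyz$ has $m$ distinct eigenvalues, then $\operatorname{rk}\omega_\xi(M_m)=2D$.*

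**Theorem 3.4.** *Let $n\ge m^2$.*

1. *For $\ell=(m^2-m+1,\,m^2,\,m^2)$, the type $\lambda(\ell)$ is an occurrence obstruction against $\underline R(M_m)\le D-1$.*
2. *If $\ell$ satisfies (3.2) with $d>D$, then every HWV of type $\lambda(\ell)$ vanishes on $GM_m$.*

*Proof.* (1) Here (3.2) holds with $d=D$. By Theorem 3.2 we need only consider $f_\ell$. It vanishes on $\sigma_{D-1}$ by Proposition 3.1.

Take $\xi=(I,I,z)$ with $z=\operatorname{diag}(1,\dots,m)$. By Lemma 3.3, the kernel of $\omega_\xi(M_m)$ is
$$K=\{(C,C,zC)\mid C\text{ diagonal}\}.$$
Let $L$ be the space of matrices whose diagonal entries are all equal, so that $\dim L=\ell_1$. Put $F=L\oplus\mathbb C^{m\times m}\oplus\mathbb C^{m\times m}$. Then $F\cap K=\mathbb C\xi$, and $F+K$ is the whole space. Hence $\omega_\xi(M_m)$ is nondegenerate on $F/\mathbb C\xi$.

Choose bases of the three summands of $F$ that begin with $I$, $I$ and $z$, respectively. Lift them to $\mathbb C^n$ and complete them to bases. This defines $g\in G$ with $f_\ell(M_m\circ g)\ne0$.

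(2) By Lemma 3.3, the rank of $\omega_\xi(M_m)$ is $2D$ for a dense set of $\xi$. It is therefore at most $2D$ for all $\xi$. Each $\omega_\varepsilon(M_m\circ g)$ is a pullback of such a form, so its rank is less than $2d$. Thus $f_\ell(M_m\circ g)=0$, and Theorem 3.2 applies. ∎

To go beyond $D$, we choose $\xi$ so that it annihilates some terms of a decomposition. The next lemma provides room for this choice.

**Lemma 3.5.** *Every linear subspace $L\subseteq\mathbb C^{m\times m}$ of codimension at most $m-2$ contains an invertible matrix with $m$ distinct eigenvalues.*

**Theorem 3.6.** *For all $m\ge2$ we have $\underline R(M_m)\ge\frac32m^2+\frac m2-2$.*

This implies (1.1), because $\frac m2-2\ge-\frac12$ for $m\ge3$, and the case $m=1$ is trivial.

*Proof.* Let $r=\underline R(M_m)$ and $s=m-2$. Then $r\ge D\ge s$. Choose a sequence $w_\nu\to M_m$ of sums of $r$ products $a\otimes b\otimes c$.

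For each $\nu$, choose subspaces $L_{\nu,1},L_{\nu,2},L_{\nu,3}\subseteq\mathbb C^{m\times m}$ of codimension $s$ such that the $k$th factors of the first $s$ products vanish on $L_{\nu,k}$. The Grassmannian is compact, so after passing to a subsequence we have $L_{\nu,k}\to L_k$.

By Lemma 3.5 there are invertible matrices $x\in L_1$ and $y\in L_2$. The same lemma, applied to $xyL_3$, gives $z\in L_3$ such that $xyz$ has distinct eigenvalues. Write $\xi=(x,y,z)$ as a limit of points $\xi_\nu\in L_{\nu,1}\oplus L_{\nu,2}\oplus L_{\nu,3}$.

By (3.1), the first $s$ products contribute nothing to $\omega_{\xi_\nu}(w_\nu)$. This form therefore has rank at most $2(r-s)$, and so does its limit $\omega_\xi(M_m)$. Lemma 3.3 now gives $r\ge D+s$. ∎

### 3.4 Comments and an Open Question

**Remark 3.7.** Lemma 4.4 of [2] concerns $\ell=(m^2,m^2,m^2)$ for odd $m>1$. Here $d=\frac12(3m^2-1)>D$, so Theorem 3.4(2) refutes it.

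The error can also be seen directly. The final claim of [2, Section 6] compares two labelings $J,J'$ that differ at six vertices. In the notation of that proof, the labels $t_{ijl}=(|ij\rangle,|jl\rangle,|li\rangle)$ at these vertices have the following indices.

| | $V^{(1)}$ | $V^{(2)}$ | $V^{(3)}$ |
|---|---|---|---|
| $J$ | 011, 100 | 101, 010 | 110, 001 |
| $J'$ | 010, 101 | 001, 110 | 100, 011 |

The first determinant reads the pairs $ij$ along $V^{(2)},V^{(3)}$. They are $(10,01,11,00)$ for $J$ and $(00,11,10,01)$ for $J'$, and these lists differ by a 4-cycle. The same two lists arise for the pairs $jl$ along $V^{(3)},V^{(1)}$, and for the pairs $li$ along $V^{(1)},V^{(2)}$.

The total sign is therefore $(-1)^3$. Exchanging two vertices within one $V^{(k)}$ flips two of the three signs and leaves their product unchanged. So the contributions of $J$ and $J'$ cancel, whereas [2] asserts that they are equal.

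**Remark 3.8.** Since $f_\ell$ is a Pfaffian, it can be evaluated in polynomial time. This answers [2, Question 4.13(1)] for the hook designs.

**Problem 3.9.** For large $m$, is there an occurrence obstruction of any type against $\underline R(M_m)\le\frac32m^2-\frac m2$?

## 4. Explicit HWVs

This section proves Theorem 3.2.

### 4.1 A Single Polynomial

For $S\subseteq[d]=\{1,\dots,d\}$, let $t_S\in(\mathbb C^n)^{\otimes d}$ have $e_1\wedge\dots\wedge e_{|S|}$ in the positions $S$, and $e_1$ in every other position.

Evaluating $w^{\otimes d}$ defines a $G$-equivariant surjection $((\mathbb C^n)^{\otimes d})^{\otimes3}\to\mathbb C[V]_d$. By complete reducibility, it is surjective on the HWVs of each type. By Section 2.2, the HWVs of type $\lambda(\ell)$ are therefore spanned by the polynomials
$$w\mapsto w^{\otimes d}(t_{S_1},t_{S_2},t_{S_3}),\qquad|S_k|=\ell_k.$$

Suppose that two positions lie in $S_1\cap S_2\cap S_3$. Exchanging them fixes $w^{\otimes d}$ and negates each of the three $t_{S_k}$. So the polynomial is zero.

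Otherwise, the complements of the $S_k$ cover at least $d-1$ positions. Their sizes $q_k=d-\ell_k$ add up to $d-1$. Hence they are disjoint and miss exactly one position. Any two such triples $(S_1,S_2,S_3)$ differ by a permutation of $[d]$, so they give the same polynomial $p$ up to sign. Thus $p$ spans the space of HWVs.

### 4.2 Identification with the Pfaffian

Write $w=\sum_{i=1}^ra_i\otimes b_i\otimes c_i$ and restrict all forms to $F_\ell$. Let $\mathrm{vol}$ be the standard volume form of $F_\ell$. By the definition of $p$, we have $p(w)\,\mathrm{vol}=\sum_JA_J\wedge B_J\wedge C_J$. Here $J$ runs over all maps $[d]\to[r]$,
$$A_J=\prod_{s\notin S_1}a_{J(s)}(e_1)\;\bigwedge_{s\in S_1}a_{J(s)},$$
and $B_J,C_J$ are formed in the same way from $(b,S_2)$ and $(c,S_3)$.

By (3.1), $\omega:=\omega_\varepsilon(w)$ is the sum of
$$\omega_1=\sum_ia_i(e_1)\,b_i\wedge c_i,\qquad\omega_2=\sum_ib_i(e_1)\,c_i\wedge a_i,\qquad\omega_3=\sum_ic_i(e_1)\,a_i\wedge b_i.$$
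Assign a factor $\omega_k$ to each position outside $S_k$. Assign $\hat w=\sum_ia_i\wedge b_i\wedge c_i$ to the remaining position. Expand the product of these $d$ factors, and sort each term into its $a$'s, $b$'s and $c$'s. The sorting permutation does not depend on $J$, so
$$\hat w\wedge\omega_1^{q_1}\wedge\omega_2^{q_2}\wedge\omega_3^{q_3}=\pm\,p(w)\,\mathrm{vol}.$$

Now expand $\hat w\wedge\omega^{d-1}$ by the multinomial theorem. The term with exponents $(j_1,j_2,j_3)$ has degree $d-j_k$ on the summand $\mathbb C^{\ell_k}$. It vanishes unless $j_k\ge q_k$ for all $k$, and this forces $j_k=q_k$. Hence
$$\hat w\wedge\omega^{d-1}=\gamma\,p(w)\,\mathrm{vol}$$
for a constant $\gamma\ne0$ that depends only on $\ell$.

Finally, contract both sides with $\varepsilon$. Since $\iota_\varepsilon\hat w=\omega$ and $\iota_\varepsilon\omega=0$, we get
$$\omega^d=\gamma\,p(w)\,\iota_\varepsilon\mathrm{vol}.$$
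The form $\iota_\varepsilon\mathrm{vol}$ is a volume form on $F_\ell/\mathbb C\varepsilon$, and the Pfaffian is the coefficient of a volume form in $\omega^d/d!$. So $f_\ell$ and $p$ agree up to a nonzero constant. ∎

## 5. Proofs of Lemmas 3.3 and 3.5

### 5.1 The Kernel Is a Centralizer

Let $\eta=(X,Y,Z)$ and $\eta'=(X',Y',Z')$. The trace is cyclic, so
$$\omega_\xi(M_m)(\eta,\eta')=\operatorname{tr}\big((xY-Xy)Z'+(yZ-Yz)X'+(zX-Zx)Y'\big).$$
Thus $\eta$ lies in the kernel iff
$$xY=Xy,\qquad yZ=Yz,\qquad zX=Zx.$$
Write $X=Cx$. The first and third equations say that $Y=x^{-1}Cxy$ and $Z=zC$. The second then becomes $(xyz)C=C(xyz)$.

If $xyz$ has distinct eigenvalues, its centralizer has dimension $m$. In that case the rank is $3m^2-m=2D$. This proves Lemma 3.3. ∎

### 5.2 Subspaces of Small Codimension

We degenerate $L$ by a torus, a standard device for matrix spaces (see, for example, [3]).

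Give the position $(i,j)$ the weight $2^i-2^j$. The off-diagonal positions have distinct nonzero weights. Order all positions by increasing weight, breaking the ties on the diagonal arbitrarily, and bring a basis of $L$ into echelon form. All but at most $m-2$ positions are pivots. For each off-diagonal pivot $(i,j)$, there is $B_{ij}\in L$ that has entry $1$ at $(i,j)$ and whose other nonzero entries have strictly larger weight.

For $i\neq j$, a uniformly random $m$-cycle $\pi$ satisfies $\pi(i)=j$ with probability $1/(m-1)$. Since $(m-2)/(m-1)<1$, there is an $m$-cycle $\pi$ for which every $(i,\pi(i))$ is a pivot.

Put $h=\operatorname{diag}(t^{2^1},\dots,t^{2^m})$. Conjugation by $h$ multiplies the $(i,j)$ entry by $t^{2^i-2^j}$. As $t\to0$, the matrix
$$h\Big(\sum_{i=1}^mt^{\,2^{\pi(i)}-2^i}B_{i,\pi(i)}\Big)h^{-1}$$
therefore tends to the permutation matrix of $\pi$, whose eigenvalues are the $m$ distinct $m$th roots of unity. For small $t\ne0$, the sum in parentheses is thus an element of $L$ with $m$ distinct nonzero eigenvalues. This proves Lemma 3.5. ∎
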